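\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\Wo}{W^{1,p}_0}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Quasi-commutativity of nonlinear Poisson operators\\
and composition operators in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.}
Let $P$ be the Poisson operator of an energy of $p$-Laplace type with
measurable coefficients in an arbitrary bounded domain. We find all
functions $\Phi$ for which the energies of $\Phi\circ Ph$ and
$P(\Phi\circ h)$ are comparable. For monotone $\Phi$ the criterion is
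always a reverse H\"older inequality for $\Phi'$. In general there are
exactly two cases. Either the best constant equals the reverse H\"older
constant for every $\Phi$, or the criterion is a weaker condition which
involves the oscillation of $\Phi$. For a Lipschitz domain the second
case occurs precisely when $p>2$ and the boundary is connected. It also
occurs for the Laplacian in some fractal domains.}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $1<p<\infty$,
and let $\D[u]=\int_\Omega F(x,\nabla u)\,dx$ be a convex energy,
homogeneous of degree $p$. The model integrand is
$(a_{ij}(x)\xi_i\xi_j)^{p/2}$ with bounded, measurable, uniformly elliptic
coefficients. We write $Ph$ for the minimizer of $\D$ with the boundary
values of $h$. Let $\Phi$ be a nonconstant locally absolutely continuous
function on $\R$, and let $\Psi=\Phi'$.

The functions $\Phi\circ Ph$ and $P(\Phi\circ h)$ agree on the boundary,
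and the second has the smaller energy. Their energies are therefore
comparable exactly when
\begin{equation}\label{goal}
 \D[\Phi\circ Ph]\le C\,\D[P(\Phi\circ h)]\qquad\text{for all }h.
\end{equation}
We relate \eqref{goal} to two conditions, required for all intervals
$I=[a,b]$:
\begin{align}
 |I|^{p-1}\int_I|\Psi|^p\,dt&\le R\,|\Phi(b)-\Phi(a)|^p,\label{RH}\\
 |I|^{p-1}\int_I|\Psi|^p\,dt&\le R_0\,(\osc_I\Phi)^p.\label{RH0}
\end{align}
Denote by $C(\Phi)$, $R(\Phi)$, $R_0(\Phi)$ the best constants, with the
value $\infty$ if no constant works. The reverse H\"older inequality
\eqref{RH} forces $\Phi$ to be monotone, and for monotone $\Phi$ it
coincides with \eqref{RH0}.

Cialdea and Maz'ya \cite{CM} treated quadratic energies, smooth domains
and $\Psi\ge0$. They proved that $C(\Phi)\le R(\Phi)$, and that equality
holds if the coefficients are smooth as well. We solve the problem
without any of these restrictions. The answer is governed by the single
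function $|t|$. Let $K$ be the best constant in
\begin{equation}\label{K}
 \D[Ph]\le K\,\D[P|h|].
\end{equation}
Whether $K$ is finite depends only on $\Omega$ and $p$. We prove the
following.
\begin{itemize}
\item If $K=\infty$, then $C(\Phi)=R(\Phi)$ for every $\Phi$.
\item If $K<\infty$, then \eqref{goal} holds if and only if \eqref{RH0} holds.
\item In both cases $c\,R(\Phi)\le C(\Phi)\le R(\Phi)$ for monotone $\Phi$,
where $c>0$ depends only on $\Omega$ and $F$.
\end{itemize}

We also show that a Lipschitz domain has $K<\infty$ if and only if $p>2$
and $\partial\Omega$ is connected. For $p=2$, the equality of constants
in \cite{CM} extends to all measurable coefficients, to all domains with
one Lipschitz piece of boundary, and to all bounded plane domains. It
does not extend to all domains in $\R^n$, $n\ge3$, even for the Laplacian
and increasing $\Phi$. Nor does it extend to the $p$-Laplacian in a ball
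when $p>2$. These counterexamples are given at the end of the paper. We
do not compute the exact value of $C(\Phi)$ when $K<\infty$.

The proof in \cite{CM} rests on a Douglas formula, which expresses the
energy as a double integral over the boundary. For the Laplacian, Doob
\cite{Do} proved such a formula in general domains. Formulas adapted to
powers of harmonic functions were found in \cite{BFR} for $C^{1,1}$
domains and in \cite{BGPR} for nonlocal operators. All these concern
linear equations. Condition \eqref{RH} says that $\Phi$ is a
one-dimensional quasiminimizer (see \cite{MS}); optimal quasiminimizing
constants for radial powers were computed in \cite{BB}. Van Schaftingen
\cite{VS}, using an inequality from \cite{MVS}, estimated the $W^{s,p}$
seminorm of $g$ by that of $|g|$, and of more general compositions, when
$sp>1$. His result is the closest precedent for the sufficiency of
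\eqref{RH0}, and we use it to verify \eqref{K} in particular domains.

We use no boundary kernel. The upper bound comes from a calibration, in
the spirit of classical field theory, built with the Hopf--Lax and
McShane formulas. The two alternatives come from a lemma which turns
inequalities between increments of functions of one variable into
inequalities between energies.

\section{Preliminaries}

All functions are real. We assume that $F(x,\xi)$ is measurable in $x$,
strictly convex and $C^1$ in $\xi$, and that
\[
 F(x,t\xi)=|t|^pF(x,\xi),\qquad
 \lambda|\xi|^p\le F(x,\xi)\le\Lambda|\xi|^p\quad(\lambda>0).
\]
The argument $x$ will be omitted, and integrals without limits are taken
over $\Omega$. The letter $c$ denotes positive constants which may
change from line to line. We put $T(t)=\max(-1,\min(1,t))$.

Let $L^{1,p}$ consist of the functions in $W^{1,p}_{\rm loc}(\Omega)$ with
gradient in $L^p(\Omega)$, and let $\Wo=\Wo(\Omega)$. We often use the
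following fact without comment: if $f\in L^{1,p}$ and $|f|\le g\in\Wo$,
then $f\in\Wo$. For $h\in L^{1,p}$ let $Ph$ be the minimizer of $\D$ in
$h+\Wo$, and set
\[
 \E[h]=\D[Ph].
\]
Then $\E^{1/p}$ is a seminorm which vanishes on constants. The operator
$P$ preserves order and commutes with affine maps of $\R$. For $u=Ph$,
the field $\sigma=p^{-1}\nabla_\xi F(\nabla u)$ satisfies
\begin{equation}\label{sigma}
 \sigma\cdot\nabla u=F(\nabla u),\quad
 |\sigma\cdot\xi|^p\le F(\nabla u)^{p-1}F(\xi),\quad
 \int\sigma\cdot\nabla\eta\,dx=0\ \ (\eta\in\Wo).
\end{equation}
See \cite{HKM} for these standard facts. By H\"older's inequality,
\begin{equation}\label{dual}
 \Big|\int\sigma\cdot\nabla f\,dx\Big|\le\E[h]^{1-1/p}\,\E[f]^{1/p},
 \qquad f\in L^{1,p}.
\end{equation}

A composition with $\Phi$ may leave $L^{1,p}$, so the two sides of
\eqref{goal} need a definition. We set
$\D[\Phi\circ u]=\int|\Psi(u)|^pF(\nabla u)\,dx$. This is meaningful
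because $\nabla u=0$ a.e.\ on the preimage of a null set. Let $\rho(t,y)$
be the distance from $(t,y)$ to the graph of $\Phi$. Call $v\in L^{1,p}$
\emph{admissible} for $\Phi\circ h$ if $\rho(h,v)\in\Wo$, and put
\[
 \D[P(\Phi\circ h)]=\E[\Phi\circ h]=\inf\{\D[v]:v\text{ is admissible}\},
 \qquad\inf\emptyset=\infty.
\]
Admissibility is unchanged when $h$ is replaced by $Ph$. In a Lipschitz
domain it means that $\tr v=\Phi\circ\tr h$. Thus, in the setting of
\cite{CM}, our definition agrees with theirs, by dominated convergence
and Fatou's lemma in the $W^{1/2,2}$ seminorm. The notation is consistent
in every domain:

\begin{lemma}\label{lem:def}
If $\Phi\circ h\in L^{1,p}$, then $v$ is admissible if and only if
$v-\Phi\circ h\in\Wo$.
\end{lemma}

\begin{proof}
Let $f=|v-\Phi\circ h|$. The inequality $\rho(h,v)\le f$ gives one
implication. Conversely, let $v$ be admissible. Since $\Phi$ is locally
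uniformly continuous, the bounded function
$f_N=\min\{(f-1/N)_+,(N-|h|)_+\}$ vanishes wherever $\rho(h,v)$ is smaller
than some $\delta_N>0$. Hence $f_N\in\Wo$. The gradients of the $f_N$ are
bounded in $L^p$ and $f_N\to f$ a.e., so $f\in\Wo$.
\end{proof}

By a \emph{family} we mean a countable collection $G=(g_i)$ of functions
on $\R$. For an interval $[a,b]$ write
\[
 \Delta g=g(b)-g(a),\qquad\|\Delta G\|=\Big(\sum_i|\Delta g_i|^p\Big)^{1/p}.
\]
The family is \emph{Lipschitz} if $\|\Delta G\|\le c\,(b-a)$ for all
intervals, and \emph{monotone} if every $g_i$ is nondecreasing. We put
$|G|=(|g_i|)$ and $\E[G\circ h]=\sum_i\E[g_i\circ h]$. For a Lipschitz family
$\sum_i|g_i'|^p$ is bounded, so $\E[G\circ h]\le\sum_i\D[g_i\circ h]<\infty$.

\begin{lemma}\label{lem:tr}
Let $G$ and $Z$ be Lipschitz families, with $Z$ monotone. If
\[
 \|\Delta G\|^p\le\|\Delta Z\|^p+|\Delta\Phi|^p
\]
for every interval, then for all $h\in L^{1,p}$
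\[
 \E[G\circ h]\le c\,\big(\E[Z\circ h]+\E[\Phi\circ h]\big),
\]
where $c$ depends only on $n$, $p$ and $\Lambda/\lambda$. Here $\Phi=0$ is
allowed.
\end{lemma}

\begin{proof}
After subtracting constants we have $G(0)=Z(0)=0$, so that $G$ and
$Z=(z_i)$ map $\R$ into $\ell^p$. If $t_0<\dots<t_k$, monotonicity gives
\[
 \sum_{j=1}^k\|Z(t_j)-Z(t_{j-1})\|^p\le\|Z(t_k)-Z(t_0)\|^p.
\]
Thus a ball of radius $r$ contains at most $4^p+1$ points of $Z(\R)$ with
mutual distances at least $r/2$. It follows that
$\Gamma=\{(Z(t),\Phi(t)):t\in\R\}\subset\ell^p\oplus_p\R$ is a doubling
metric space, with a doubling constant depending only on $p$.

A theorem of Lee and Naor \cite{LN} states that a $1$-Lipschitz map from a
doubling subset of a metric space into a Banach space has a Lipschitz
extension to the whole space, with a constant depending only on the
doubling constant. So there is a $c(p)$-Lipschitz map
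$\widetilde G:\ell^p\oplus_p\R\to\ell^p$ with
$\widetilde G(Z(t),\Phi(t))=G(t)$.

Let $v$ be admissible for $\Phi\circ h$. Put $u_i=P(z_i\circ h)$, $U=(u_i)$ and
$\eta=\|U-Z\circ h\|_{\ell^p}$. By the Friedrichs inequality,
$\sum_i\|u_i-z_i\circ h\|_{W^{1,p}}^p<\infty$. Approximating by finite sums,
we see that $\eta\in\Wo$. Let $(w_i)=\widetilde G(U,v)$. The Lipschitz
bound, applied to difference quotients, gives $w_i\in L^{1,p}$ and
\[
 \sum_i\D[w_i]\le c\Big(\sum_i\D[u_i]+\D[v]\Big).
\]
The map $(t,y)\mapsto\widetilde G(Z(t),y)-G(t)$ is Lipschitz and vanishes on
the graph of $\Phi$. Hence $|w_i-g_i\circ h|$ is bounded by a multiple of
$\eta+\rho(h,v)$, and therefore $\E[g_i\circ h]\le\D[w_i]$. It remains to sum
over $i$ and take the infimum over $v$.
\end{proof}

The next lemma bounds the flux through the level sets of a solution from
below. Fix an affine function $y$ of $x_1$ with $y(\Omega)=(-2,3)$.

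\begin{lemma}\label{lem:flux}
There is $c_*=c_*(\Omega,F)>0$ with the following property. Let $h$ be
Lipschitz, $0\le h\le1$, $h=0$ where $y\le0$ and $h=1$ where $y\ge1$.
Then $u=Ph$ satisfies, for every Borel function $\omega\ge0$,
\[
 \int\omega(u)F(\nabla u)\,dx\ge c_*\int_0^1\omega(t)\,dt .
\]
\end{lemma}

\begin{proof}
The image of the measure $F(\nabla u)\,dx$ under $u$ is absolutely
continuous. We must bound its density $\phi$ from below a.e.\ on $(0,1)$.
By the symmetry $(h,y)\mapsto(1-h,1-y)$, it suffices to consider Lebesgue
points $t\in[1/2,1)$ of $\phi$.

A monotone Lipschitz function of $x_1$ which is nonconstant on $\Omega$
does not belong to $\Wo$, because its $x_1$-derivative has nonzero
integral. We use this twice. First, let $h_1=\min(1,(y+1)_+)\ge h$. The
set $E=\{Ph_1<1/4\}$ has positive measure, since otherwise
$(1/4-h_1)_+\le|Ph_1-h_1|\in\Wo$. This set does not depend on $h$, and
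$u<1/4$ on it. Second, the Lipschitz function
\[
 \zeta=(y-1)_++\dist(\cdot,\partial\Omega)
\]
is positive in $\Omega$ and does not belong to $\Wo$. Consequently there
is $c_1>0$ such that, for $f\in L^{1,p}$,
\begin{equation}\label{cap}
 \int\zeta^pF(\nabla f)\,dx\ge c_1\quad\text{if }\
 0\le f\le1,\ \ f=1\text{ on }E,\ \ \zeta f\in\Wo.
\end{equation}
Indeed, suppose that these integrals tend to zero along a sequence $f_j$.
By the local Poincar\'e inequality and the connectedness of $\Omega$,
$f_j\to1$ in $L^p(\Omega)$. Then $\zeta f_j\to\zeta$ in $W^{1,p}(\Omega)$,
which is impossible.

We now use Moser's logarithmic test function. Let $w=(t-u)_+$ and
$L=\log(1+w/\e)$. For $0<\delta<1-t$, let $\chi$ equal $1$ on $(-\infty,t]$
and $0$ on $[t+\delta,\infty)$, and be affine in between. Where $y>1$, both
$L$ and $\chi(u)$ are bounded by multiples of $1-u=h-u$. So $\zeta L$ and
$\eta=\zeta^p\chi(u)(w+\e)^{1-p}$ belong to $\Wo$. Insert $\eta$ in
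\eqref{sigma} and let $\delta\to0$. With $A=\int\zeta^pF(\nabla L)\,dx$ we get
\[
 (p-1)A\le p\,A^{1-1/p}\,\D[\zeta]^{1/p}+(\sup\zeta)^p\,\e^{1-p}\phi(t).
\]
Thus $A\le c_2(1+\e^{1-p}\phi(t))$. On $E$ we have
$L\ge L_0=\log(1+1/(4\e))$, so \eqref{cap} with $f=\min(1,L/L_0)$ yields
$A\ge c_1L_0^p$. Fix $\e$ so small that $c_1L_0^p\ge2c_2$. Then
$\phi(t)\ge\e^{p-1}$.
\end{proof}

The last lemma concerns only functions of one variable. It will allow us
to undo the folds of $\Phi$ by finitely many applications of \eqref{K} to
families.

\begin{lemma}\label{lem:layers}
Let $R_0(\Phi)<\infty$, $m>0$ and $S(t)=\int_0^t\min(|\Psi|,m)\,d\tau$. There
are $c$ and $J$, depending only on $p$ and $R_0(\Phi)$, and monotone
Lipschitz families $G^{j,N}$ $(1\le j\le J$, $N=1,2,\dots)$ with the
following properties. First, $R(S)\le c$. Second, for any
$N_1,\dots,N_J$, the families $G^j=G^{j,N_j}$ satisfy on every interval
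\begin{align}
 |\Delta S|^p&\le c\Big(|\Delta\Phi|^p+\sum_{j\le J}\|\Delta G^j\|^p\Big),
 \label{L1}\\
 \big\|\Delta|G^j|\big\|^p&\le\frac c{N_j}|\Delta S|^p
 +cN_j^{p-1}\Big(|\Delta\Phi|^p+\sum_{l<j}\|\Delta G^l\|^p\Big).\label{L2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: two measures.}
Let $d\nu=|\Psi|\,dt$, $d\mu=\min(|\Psi|,m)\,dt$ and $\psi_I=\nu(I)/|I|$. From
\eqref{RH0} we obtain
\begin{equation}\label{var}
 \nu(I)\le R_0^{1/p}\osc_I\Phi,\qquad\int_I|\Psi|^p\,dt\le R_0|I|\psi_I^p .
\end{equation}
Suppose that $E\subset I$ and $\nu(E)\ge\nu(I)/3>0$. The set
$E'=E\cap\{|\Psi|\ge\psi_I/6\}$ has $\nu(E')\ge\nu(I)/6$. By H\"older's
inequality and \eqref{var}, $|E'|\ge c|I|$. Therefore
\begin{equation}\label{Ainf}
 \mu(E)\ge c|I|\min(\psi_I,m)\ge c\mu(I).
\end{equation}
Since $\int_I(S')^p\,dt\le R_0|I|\min(\psi_I,m)^p$, the case $E=I$ proves
that $R(S)\le c$. Applying \eqref{Ainf} to the union of two intersecting
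intervals, we also find that
\begin{equation}\label{two}
 I'\cap I''\ne\emptyset,\quad\nu(I')\ge\tfrac12\nu(I'')
 \quad\Longrightarrow\quad\mu(I')\ge c\mu(I'').
\end{equation}

\emph{Step 2: folded intervals are rare.}
Call a compact interval $I$ \emph{folded} if
$|\Delta\Phi|<\frac12\osc_I\Phi$. Its \emph{level} is the integer $k$ with
$2^k\le\mu(I)<2^{k+1}$. Let $B_k$ be the union of all folded intervals of
level $k$. It is a Borel set, since it differs from an open set by a
countable set. Put $n_k=\sum_{k'\le k}\mathbf 1_{B_{k'}}$. We claim that, for
a suitable $J$,
\begin{equation}\label{rare}
 \mu(I\cap\{n_k\le J\})\ge c\mu(I)\quad\text{for every folded $I$ of level $k$.}
\end{equation}

Write $\Phi=\varphi\circ s$, where $s(t)=\int_0^t|\Psi|\,d\tau$ and
$\varphi:\R\to\R$ is $1$-Lipschitz. Let $r\beta(x,r)$ be the distance from
$\varphi$ to the affine functions in the uniform norm on $[x-r,x+r]$. The
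theorem of Dorronsoro and Jones \cite{Dor,J} states that
\begin{equation}\label{beta}
 \int_Q\int_0^{|Q|}\beta(x,r)^2\,\frac{dr}r\,dx\le c|Q|
 \quad\text{for every interval }Q.
\end{equation}
Let $I'$ be folded. If $\varphi$ is within $\delta$ of an affine function
on $s(I')$, then $\osc_{I'}\Phi\le\frac12\osc_{I'}\Phi+4\delta$, so
$\delta\ge c\nu(I')$ by \eqref{var}. Hence, if $t\in I'$ and
$2^l\le\nu(I')<2^{l+1}$, then $\beta(s(t),r)\ge c$ for
$2^{l+1}\le r\le2^{l+2}$.

Let $n^*(t)$ be the number of integers $l$ with $2^l\le\nu(I)$ for which
such an $I'\ni t$ exists. The map $s$ carries $\nu$ to Lebesgue measure, so
\eqref{beta} gives $\int_In^*\,d\nu\le c\nu(I)$. Now fix $t\in I$ and consider
the folded intervals $I'\ni t$. By \eqref{two}, those with a given $l$
have a bounded number of different levels, and those with
$\nu(I')\ge\nu(I)$ have level at least $k-c$. Thus $n_k\le c(1+n^*)$ on $I$.
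Chebyshev's inequality and \eqref{Ainf} give \eqref{rare}.

For $1\le j\le J$ set $A_{k,j}=B_k\cap\{n_k=j\}$. For fixed $j$ these sets
are pairwise disjoint. If $I$ is folded and has level $k$, put
$Y_j=\mu(I\cap A_{k,j})$. Then
\begin{equation}\label{Y}
 \sum_{j\le J}Y_j\ge c\mu(I),\qquad
 \sum_{k'>k}\mu(I\cap A_{k',j})\le\sum_{l<j}Y_l .
\end{equation}
The first inequality is \eqref{rare}. The second holds because a point of
$I\cap A_{k',j}$ with $k'>k$ lies in $B_k$ and has $n_k<j$.

\emph{Step 3: the families.}
For $k,i\in\Z$ let $\gamma_{k,i}(x)=2^kN^{-1/p}\,T(2^{-k}Nx-2i)$. For fixed
$k$, the intervals on which these functions increase tile the line. On an
interval of length $d$ we have
\begin{equation}\label{g1}
 \sum_i|\Delta\gamma_{k,i}|=N^{1-1/p}d,\qquad
 \sum_i\big|\Delta|\gamma_{k,i}|\big|^p\le2\cdot2^{kp}/N,
\end{equation}
because the second sum has at most two nonzero terms. If $d\le2^{k+1}$,
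the first sum has at most $3N$ nonzero terms, and H\"older's inequality
gives
\begin{equation}\label{g2}
 \sum_i|\Delta\gamma_{k,i}|^p\ge3^{1-p}d^p .
\end{equation}
Define
\[
 G^{j,N}=(\gamma_{k,i}\circ\tau_{k,j})_{k,i\in\Z},\qquad
 \tau_{k,j}(t)=\int_0^t\mathbf 1_{A_{k,j}}\,d\mu .
\]
This family is monotone. By \eqref{g1} and the disjointness of the sets
$A_{k,j}$, we have $\|\Delta G^{j,N}\|\le N^{1-1/p}\mu(I)$ on every interval
$I$. In particular the family is Lipschitz.

If $I$ is not folded, then $\Delta S=\mu(I)\le c|\Delta\Phi|$ by
\eqref{var}, and both \eqref{L1} and \eqref{L2} follow. Let $I$ be folded,
of level $k$. By \eqref{g2}, $Y_j^p\le3^{p-1}\|\Delta G^j\|^p$. With
\eqref{Y}, this proves \eqref{L1}. Next use the second relation in
\eqref{g1} for the indices $k'\le k$, and the first for $k'>k$. By
\eqref{Y},
\[
 \big\|\Delta|G^j|\big\|^p\le\frac4{N_j}\mu(I)^p
 +N_j^{p-1}\Big(\sum_{l<j}Y_l\Big)^p,
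\]
which implies \eqref{L2}.
\end{proof}

\section{The main result}

In Theorems \ref{th:suff}--\ref{th:osc}, $\Omega$ is any bounded domain and
$F$ is any integrand of the class described in Section 2.

\begin{theorem}\label{th:suff}
For every $\Phi$ we have $C(\Phi)\le R(\Phi)$.
\end{theorem}

\begin{proof}
Assume that $R=R(\Phi)<\infty$. Fix $k>0$ and put
\[
 W(t)=\int_0^t\min(R^{-1}|\Psi|^p,k^p)\,d\tau,\qquad
 M(\tau,\eta)=\max_{0\le r\le k}\big\{p\,r^{p-1}|\eta|-(p-1)r^p\tau\big\}.
\]
The function $M$ is nonnegative, Lipschitz, subadditive and positively
homogeneous on $\R^2$. For $\tau>0$,
\begin{equation}\label{M}
 \min(k^p\tau,|\eta|^p\tau^{1-p})\le M(\tau,\eta)\le|\eta|^p\tau^{1-p}.
\end{equation}
The upper bound is Young's inequality. The lower bound follows by taking
$r=\min(k,|\eta|/\tau)$. Hence \eqref{RH} gives
\[
 W(b)-W(a)\le M\big(b-a,\Phi(b)-\Phi(a)\big)
\]
for $a<b$. For $a\ge b$ this is trivially true. It follows that
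\[
 H(t,z)=\inf_{a\in\R}\big\{W(a)+M(t-a,z-\Phi(a))\big\}
\]
satisfies $H(t,\Phi(t))=W(t)$. By subadditivity, $H$ is finite and
\begin{equation}\label{H}
 H(t+\tau,z+\eta)-H(t,z)\le M(\tau,\eta).
\end{equation}
In particular $H$ is Lipschitz.

Let $u=Ph$ and let $v$ be admissible for $\Phi\circ h$. Since
$|H(u,v)-W(u)|\le c\rho(u,v)$, we have $H(u,v)-W(u)\in\Wo$. Applying
\eqref{H} to difference quotients, we obtain
\[
 e\cdot\nabla\big(H(u,v)\big)\le M(e\cdot\nabla u,\,e\cdot\nabla v)\quad\text{a.e.}
\]
for each $e\in\R^n$. Both sides are continuous in $e$, so one exceptional
set serves for all $e$, and we may take $e=\sigma(x)$. Where $\nabla u\ne0$,
the right-hand side is then at most $F(\nabla v)$, by \eqref{M} and
\eqref{sigma}. Where $\nabla u=0$ it vanishes. Thus
\[
 \int W'(u)F(\nabla u)\,dx=\int\sigma\cdot\nabla\big(W(u)\big)\,dx
 =\int\sigma\cdot\nabla\big(H(u,v)\big)\,dx\le\D[v].
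\]
Letting $k\to\infty$, we conclude that $\D[\Phi\circ u]\le R\,\D[v]$.
\end{proof}

The converse holds with the same constant whenever \eqref{K} fails.

\begin{theorem}\label{th:sharp}
If $K=\infty$, then $C(\Phi)=R(\Phi)$ for every $\Phi$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:suff}, we may assume that $C(\Phi)<\infty$ and need only
prove that $R(\Phi)\le C(\Phi)$. Fix $a<b$ and $k>0$, and let
$W(t)=\int_0^t\min(|\Psi|^p,k)\,d\tau$. Parametrizing the graph of $\Phi$ with
constant speed, we find an increasing bijection $\kappa:[-1,1]\to[a,b]$
such that $\kappa$ and $\Phi\circ\kappa$ are Lipschitz. Subtract affine
functions from $\kappa$, $\Phi\circ\kappa$ and $W\circ\kappa$ to obtain
Lipschitz functions $\theta_1,\theta_2,\theta_3$ which vanish at $\pm1$.

We first construct data which behave as if they took only the values
$\pm1$. More precisely, for every positive integer $N$ we find
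$f_N\in L^{1,p}$ with
\begin{equation}\label{fN}
 |f_N|\le1,\qquad\E[f_N]>0,\qquad
 \sum_{l=1}^3\E[\theta_l\circ f_N]\le\frac cN\,\E[f_N],
\end{equation}
where $c$ does not depend on $N$.

Let $q=2^{1/N}$, so that $1/(2N)\le q-1\le1/N$. For $i\in\Z$, let $g_i$ be
the odd function which equals $0$ on $[0,q^i]$ and $1$ on
$[q^{i+1},\infty)$, and is affine in between. Then
$t=(q-1)\sum_iq^ig_i(t)$. The monotone family $Z=(N^{-1/p}q^ig_i)$
satisfies, on every interval $I$,
\begin{equation}\label{Z}
 |I|/8\le\|\Delta Z\|\le2N^{1-1/p}|I|.
\end{equation}
The upper bound follows by comparison with the $\ell^1$ norm. For the
lower bound, note that $I$ has a subinterval of length at least $|I|/4$
lying in some $[r,2r]$ or $[-2r,-r]$. At most $N+1$ of the $g_i$ vary
there, and H\"older's inequality applies.

Let $G_l=(N^{-1/p}q^i\,\theta_l\circ g_i)_i$, so that
$\|\Delta G_l\|\le c\|\Delta Z\|$. Since $\theta_l(\pm1)=0$, the sequences
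$G_l(t)$ and $G_l(-t)$ differ in at most one entry, and by at most
$cN^{-1/p}|t|$. When $t$ and $t'$ have opposite signs, we compare
$G_l(t)$ and $G_l(t')$ through $G_l(-t)$. In all cases we obtain
\begin{equation}\label{Gl}
 \|G_l(t)-G_l(t')\|^p\le cN^{-1}|t-t'|^p+cN^{p-1}\big||t|-|t'|\big|^p .
\end{equation}
Since $K=\infty$, there is $h$ with $\E[h]>N^p\E[|h|]$. Lemma \ref{lem:tr},
applied to \eqref{Gl} and then to \eqref{Z}, gives
\[
 \sum_l\E[G_l\circ h]\le\frac cN\,\E[h],\qquad 0<\E[h]\le c\,\E[Z\circ h].
\]
The sums defining $\E[G_l\circ h]$ and $\E[Z\circ h]$ are finite and carry
the same weights $q^{ip}/N$. Hence $f_N=g_i\circ h$ satisfies \eqref{fN} for
some $i$.

Now let $h_N=\kappa\circ f_N$ and $u=Ph_N$, and let $\Delta$ refer to
$[a,b]$. As $\E^{1/p}$ is a seminorm, \eqref{fN} shows that, as
$N\to\infty$,
\[
 \frac{\E[\Phi\circ h_N]}{\E[h_N]}\to\frac{|\Delta\Phi|^p}{(b-a)^p},\qquad
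 \E\Big[W\circ h_N-\frac{\Delta W}{b-a}\,h_N\Big]=o(\E[h_N]).
\]
By \eqref{sigma} and \eqref{dual},
\[
 \D[\Phi\circ u]\ge\int\sigma\cdot\nabla(W\circ u)\,dx
 =\int\sigma\cdot\nabla(W\circ h_N)\,dx
 =\Big(\frac{\Delta W}{b-a}+o(1)\Big)\E[h_N].
\]
Therefore $(b-a)^{p-1}\Delta W\le C(\Phi)|\Delta\Phi|^p$. Letting
$k\to\infty$, we get \eqref{RH} with $R=C(\Phi)$.
\end{proof}

We turn to the other alternative.

\begin{theorem}\label{th:osc}
{\rm(i)} If $C(\Phi)<\infty$, then $R_0(\Phi)<\infty$. For monotone $\Phi$ we
have $C(\Phi)\ge c\,R(\Phi)$, where $c>0$ depends only on $\Omega$ and $F$.

{\rm(ii)} If $K<\infty$ and $R_0(\Phi)<\infty$, then $C(\Phi)$ is bounded in
terms of $n$, $p$, $\Lambda/\lambda$, $K$ and $R_0(\Phi)$.
\end{theorem}

\begin{proof}
(i) Assume that $C(\Phi)<\infty$. Fix $I=[a,b]$ with
$V=\int_I|\Psi|\,dt>0$, and let $\e=V^{-1}\osc_I\Phi$. Let
$\kappa:[0,1]\to I$ be the inverse of
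\[
 t\mapsto\frac{t-a}{2(b-a)}+\frac1{2V}\int_a^t|\Psi|\,d\tau .
\]
Then $\kappa$ is Lipschitz. The function
$\theta=V^{-1}(\Phi\circ\kappa-\Phi(a))$ is $2$-Lipschitz, and $|\theta|\le\e$.
Put $g=\min(1,y_+)$ and $h=\kappa\circ g$. Lemma \ref{lem:flux}, applied to
$(h-a)/(b-a)$, gives
\[
 \D[\Phi\circ Ph]\ge c_*|I|^{p-1}\int_I|\Psi|^p\,dt .
\]
On the other hand, the functions $(1-\eta)\,\theta\circ g$ with
$\eta\in C_0^\infty(\Omega)$, $0\le\eta\le1$, have the boundary values of
$\theta\circ g$. Hence
\[
 \E[\Phi\circ h]\le V^p\omega(\e),\qquad
 \omega(\e)=c\inf_\eta\Big(|\Omega\cap\{\eta\ne1\}|+\e^p\int|\nabla\eta|^p\,dx\Big).
\]
The function $\omega$ is bounded, is independent of $\Phi$ and $I$, and
tends to $0$ as $\e\to0$. With H\"older's inequality we obtain
\[
 c_*V^p\le c_*|I|^{p-1}\int_I|\Psi|^p\,dt\le C(\Phi)\,\omega(\e)V^p.
\]
The outer terms show that $\e$ is bounded below independently of $I$. The
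second inequality then gives \eqref{RH0}. For monotone $\Phi$ we have
$V=|\Delta\Phi|$, and it gives $R(\Phi)\le c\,C(\Phi)$.

(ii) Let $B=\E[\Phi\circ h]<\infty$. Take $S$ and $G^j$ from
Lemma \ref{lem:layers}, and put
\[
 X=\E[S\circ h],\qquad\Sigma_j=B+\sum_{l\le j}\E[G^l\circ h]\quad(0\le j\le J).
\]
These quantities are finite, because $S$ and the $G^l$ are Lipschitz.
Lemma \ref{lem:tr} and \eqref{L1} give $X\le c\Sigma_J$. By \eqref{K},
$\E[G^j\circ h]\le K\E[|G^j|\circ h]$. So Lemma \ref{lem:tr} and \eqref{L2}
give
\begin{equation}\label{rec}
 \Sigma_j\le c'\big(N_j^{-1}X+N_j^{p-1}\Sigma_{j-1}\big),\qquad1\le j\le J,
\end{equation}
with $c'$ independent of $m$, $h$ and $N_1,\dots,N_J$.

Suppose that $X\le c_j\Sigma_j$ for all choices of $N_1,\dots,N_j$. This is
the case for $j=J$. Choose $N_j=\lceil2c'c_j\rceil$. By \eqref{rec},
\[
 X\le2c'c_jN_j^{p-1}\,\Sigma_{j-1}=c_{j-1}\Sigma_{j-1}
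\]
for all choices of $N_1,\dots,N_{j-1}$. After $J$ steps we reach
$X\le c_0B$. Since $R(S)\le c$, Theorem \ref{th:suff} applied to $S$ yields,
for $u=Ph$,
\[
 \int\min(|\Psi(u)|,m)^pF(\nabla u)\,dx\le cX\le cB .
\]
The constant does not depend on $m$, and we let $m\to\infty$.
\end{proof}

It remains to see which alternative occurs. Different integrands $F$ give
comparable functionals $\E$, so the finiteness of $K$ does not depend on
$F$.

\begin{theorem}\label{th:geom}
{\rm(i)} If $p\le2$ and, near some boundary point, $\Omega$ is the region
above a Lipschitz graph, then $K=\infty$.

{\rm(ii)} If $\Omega$ is a Lipschitz domain, then $K<\infty$ if and only if
$p>2$ and $\partial\Omega$ is connected.

{\rm(iii)} If $p=n=2$, then $K=\infty$ for every bounded domain.

{\rm(iv)} If $p=2$ and $n\ge3$, then $K<\infty$ for some bounded domain
which is a quasiconformal image of a ball.
\end{theorem}

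\begin{proof}
(i) In suitable bi-Lipschitz coordinates, $\Omega$ is locally the half-ball
$\{|x|<2,\ x_n>0\}$. For small $\e$ let
\[
 h_\e=T\big((|x|-1)/\e\big),\qquad
 v_\e=\min\big\{1,\,(\,\big||x|-1\big|+x_n)/\e\big\},
\]
both extended by $1$ to the rest of $\Omega$. The function $v_\e$ has the
boundary values of $|h_\e|$, so $\E[|h_\e|]\le c\e^{2-p}$. On $\{x_n=0\}$,
$h_\e$ tends to the sign of $|x|-1$. The $W^{1-1/p,p}$ seminorm of this
limit is positive for $p<2$ and infinite for $p=2$. By the trace inequality
and Fatou's lemma, $\E[|h_\e|]/\E[h_\e]\to0$.

(ii) If $\partial\Omega$ is disconnected, take $h=-1$ on one component and
$h=1$ on the others. Then $\E[|h|]=0<\E[h]$. In view of (i), only the case
of $p>2$ and a connected boundary remains.

Let $[\,\cdot\,]_{s,p}$ denote the Gagliardo seminorm, $0<s<1$. On a ball in
$\R^{n-1}$ one has
\begin{equation}\label{VS}
 [g]_{s,p}\le c\,[\,|g|\,]_{s,p}\qquad\text{if } sp>1\text{ and }g\in W^{s,p};
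\end{equation}
see \cite[Section 3]{VS}. Indeed, $|g(x)-g(x')|\le2\osc_{[x,x']}|g|$ on almost
every segment. By the reverse oscillation inequality of \cite{MVS,VS},
replacing increments by these oscillations changes the seminorm only by a
bounded factor. On a compact connected Lipschitz manifold the seminorm is
equivalent to the sum of the seminorms over a finite atlas of balls, so
\eqref{VS} holds there too. By Gagliardo's trace theorem,
$\E[h]\asymp[\tr h]_{s,p}^p$ with $s=1-1/p$. Here $sp=p-1>1$, and therefore
$K<\infty$.

(iii) We may take $F=|\xi|^2$. Let $E_0$ be the component of
$\widehat{\mathbb C}\setminus\Omega$ containing $\infty$. Then
$\Omega'=\widehat{\mathbb C}\setminus E_0$ is a bounded simply connected
domain. By conformal invariance and (i), $K=\infty$ for $\Omega'$.

In a compact metric space, a component is the intersection of the open
and closed sets containing it. Hence $\Omega'\setminus\Omega$ is a countable
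union of compact sets $E$ which are relatively open in
$\widehat{\mathbb C}\setminus\Omega$. If they all have zero capacity, then
$W_0^{1,2}(\Omega)=W_0^{1,2}(\Omega')$ and we are done. If some $E$ has
positive capacity, take a smooth $h$ equal to $-1$ near $E$ and to $1$ near
the rest of the complement of $\Omega$. Then $\E[|h|]=0$. Also $\E[h]>0$,
because $h$ is not quasi-everywhere constant on $\partial\Omega$.

(iv) David and Toro \cite{DT} proved that, for $\vartheta<1$ close to $1$,
there is a quasiconformal map $f$ of $\R^n$ with
\begin{equation}\label{snow}
 |f(x)-f(x')|\asymp|x-x'|^{\vartheta}
\end{equation}
for $x,x'\in\R^{n-1}$, $|x-x'|\le1$. Passing to a subsequential limit of
$r^{-\vartheta}(f(r\,\cdot)-f(0))$ as $r\to0$, we may drop the restriction
$|x-x'|\le1$. Precompose $f$ with a M\"obius map of the unit ball onto the
upper half-space. Then postcompose with an inversion centred at a point
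$z_0$ in the image of the lower half-space. Since
$|f(x)-z_0|\asymp(1+|x|)^\vartheta$ on $\R^{n-1}$, the new map satisfies
\eqref{snow} on the unit sphere.

The image $\Omega$ of the ball is a bounded quasiball, hence a uniform
domain. Its boundary is Ahlfors regular of dimension
$d=(n-1)/\vartheta\in(n-1,n)$. For such domains, Wallin's theorem \cite{W}
states that the trace operator maps $W^{1,2}(\Omega)$ onto the Besov space
$B^{2,2}_{1-(n-d)/2}(\partial\Omega)$ and has kernel $W_0^{1,2}(\Omega)$.
Together with the Poincar\'e inequality, this gives
\[
 \E[h]\asymp\int_{\partial\Omega}\int_{\partial\Omega}
 \frac{|\tr h(z)-\tr h(z')|^2}{|z-z'|^{2d+2-n}}
 \,d\mathcal H^d(z)\,d\mathcal H^d(z').
\]
Pulled back to the sphere, the right-hand side is comparable to
$[\,\cdot\,]_{s,2}^2$ with $2s=1+(1-\vartheta)(n-2)\in(1,2)$. So \eqref{VS}
gives $K<\infty$.
\end{proof}

\textbf{Remark.} Theorem \ref{th:suff} can be applied in every bounded
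subdomain. Thus, if $u$ is a local minimizer of $\D$, $R(\Phi)<\infty$ and
$\Phi\circ u\in W^{1,p}_{\rm loc}$, then $\Phi\circ u$ is a quasiminimizer
with the constant $R(\Phi)$.

\medskip
\textbf{Example 1.} Let $F=(a_{ij}\xi_i\xi_j)^{p/2}$ and $K<\infty$. We show
that $C(\Phi)<R(\Phi)$ for some increasing $\Phi$. Fix $R>1$, and let
$0<\alpha_-<1<\alpha_+$ be the roots of $\alpha^p=R(p\alpha-p+1)$. Put
$\Phi(t)=\alpha_\pm t$ for $\pm t\ge0$. Then
\[
 \Psi^p=R(p\Psi-p+1).
\]
Average this identity over intervals. Since $p\alpha-p+1\le\alpha^p$, with
equality only at $\alpha=1$, we find that $R(\Phi)=R$.

By homogeneity we may normalize $u=Ph$ so that $\D[u]=1$. Let
$v=P(\Phi\circ h)$ and
$\alpha=\int\sigma\cdot\nabla v\,dx=\int\Psi(u)F(\nabla u)\,dx\in[\alpha_-,\alpha_+]$.
Then
\[
 \D[\Phi\circ u]=R(p\alpha-p+1)\le R\alpha^p\le R\,\D[v].
\]
If $C(\Phi)=R$, there is a sequence of data for which $\alpha\to1$ and
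$\D[v]\to1$. Since $\D[u+v]^{1/p}\ge1+\alpha$, the uniform convexity of
$L^p(\Omega;\R^n)$ gives $\D[v-u]\to0$. Thus, for $\Phi_1(t)=\Phi(t)-t$, we
have $\E[\Phi_1\circ h]\to0$, while $\D[\Phi_1\circ u]\ge c$. But
$R_0(\Phi_1)<\infty$, which contradicts Theorem \ref{th:osc}.

For these integrands, therefore, $C(\Phi)=R(\Phi)$ holds for all increasing
$\Phi$ if and only if $K=\infty$. In particular, the equality fails for the
$p$-Laplacian in a ball when $p>2$, and for the Laplacian in the domain of
Theorem \ref{th:geom}(iv).

\medskip
\textbf{Example 2.} For $p=2$ and $\Phi(t)=|t|t$ one has $R(\Phi)=3/2$ (see
\cite{CM}). Hence
\[
 \D[\,|Ph|\,Ph\,]\le\tfrac32\,\D[P(|h|\,h)]
\]
in every bounded domain. The constant is sharp for each choice of
measurable coefficients, provided that $n=2$ or that $\partial\Omega$ has a
Lipschitz piece as in Theorem \ref{th:geom}(i).

The function $\Phi(t)=t^2$ has $R(\Phi)=\infty$ and $R_0(\Phi)<\infty$. So,
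for the $p$-harmonic Poisson operator of a ball, the inequality
\[
 \int|\nabla(Ph)^2|^p\,dx\le C\int|\nabla P(h^2)|^p\,dx
\]
holds for data of arbitrary sign if and only if $p>2$.

\end{document}
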